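\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\K{\mathcal{K}}
\def\G{\mathcal{G}}
\def\Lie{\mathfrak{L}}
\def\p{\partial}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}

\begin{document}
\title{Complexified orbits of K-contact structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The transverse Hermitian scalar curvature is a moment map on the space of $K$-contact structures. We determine when the complexified orbits predicted by this picture exist. On a regular $K$-contact manifold, and on any closed symplectic manifold, a structure has one if and only if it extends holomorphically to a complexification. Sasakian and real-analytic structures do.

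For a generic smooth structure on a quasi-regular manifold of dimension at least $5$, every path tangent to the complexified action stays in the real orbit. In these dimensions the Hermitian Calabi flow has no solution for generic smooth initial data, for any Reeb flow whose closure is not of maximal dimension. On the orbits given by complexifications the flow is parabolic, and extremal metrics persist under deformation in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

The almost-complex structures compatible with a closed symplectic manifold form an infinite-dimensional K\"ahler manifold. By work of Fujiki~\cite{fuj} and Donaldson~\cite{don}, the Hamiltonian group acts on it with the Hermitian scalar curvature as moment map. He~\cite{he} carried this picture over to Sasakian geometry, and Lejmi--Upmeier~\cite{lu} to all $K$-contact structures. The critical points of the square-norm of the moment map are the \emph{extremal} almost-K\"ahler and $K$-contact metrics.

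In finite dimensions one finds such critical points by moving in an orbit of the complexified group, usually along the gradient flow of the square-norm. Here there is no complexified group, but the complexified Lie algebra acts and spans an involutive distribution. Through an integrable structure this distribution has a leaf, which is essentially the K\"ahler class, and the gradient flow is the Calabi flow (see~\cite{don-sym,chen-he}).

The same picture has been expected to apply without integrability. He--Zheng~\cite{hz} computed the Hessian of the square-norm along the distribution and showed that the gradient flow, called the \emph{Hermitian Calabi flow}, is weakly parabolic. The possibility of a stability theory for almost-K\"ahler metrics is raised in~\cite{kl,leg}. The deformation theorems of~\cite{lej,lu} use a substitute for the leaf, namely the forms compatible with a fixed almost-complex structure. This confines them to transverse dimension $4$ and requires a weak integrability condition, called \emph{semi-Sasakian} in~\cite{lu}. As far as we know, it has remained open whether the leaves exist and whether the flow can be solved at all. This paper answers both questions.

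In Section~\ref{sec-orbits} we construct a complexified orbit through every structure that extends holomorphically to a complexification of the manifold. This includes all Sasakian and all real-analytic structures. For symplectic and for regular $K$-contact manifolds the condition is also necessary (Theorem~\ref{criterion}).

Our main result, Theorem~\ref{generic}, shows that for generic smooth structures nothing is left of the complexified orbit. Suppose that the manifold is symplectic of dimension at least $4$, or quasi-regular $K$-contact of dimension at least $5$. Then for a residual set of structures $J$, every smooth path that starts at $J$ and is tangent to the distribution stays in the \emph{real} orbit of $J$. The theorem covers irregular Reeb flows as well, where only functions of the contact moment map can act in the imaginary direction. It follows that the Hermitian Calabi flow has no solution, for any positive time, from generic smooth data (Corollary~\ref{no-flow}). It also follows that the structures whose complexified orbit contains an extremal metric form a meagre set (Corollary~\ref{no-KN}). So no nonempty open stability condition on smooth structures can guarantee such a metric, even near a Sasaki--Einstein metric.

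Section~\ref{sec-deform} shows that the expected local theory does hold on the orbits of Section~\ref{sec-orbits}. The flow exists for a short time, extremal metrics persist under deformation, and in the absence of symmetries the flow converges to them (Theorems~\ref{short-time} and~\ref{deform}). No restriction on the dimension and no semi-Sasakian condition is needed. We make no claim about existence or uniqueness of extremal metrics in the large within an orbit.

Several ideas come from earlier work. K\"ahler potentials were described as real slices of a holomorphic symplectic manifold by Semmes~\cite{sem} and Donaldson~\cite{don-sym}. Such slices also occur in microlocal analysis~\cite{ms}, and complex-time Hamiltonian flows of real-analytic K\"ahler structures were studied in~\cite{blu,mn}. The integrals in Section~\ref{sec-generic} are FBI transforms in the sense of Baouendi--Chang--Treves~\cite{bct}. The principle that solving a non-hyperbolic Cauchy problem forces some analyticity of the data is found in~\cite{ht,met}, and for K\"ahler geodesics in~\cite{rz}. The use of Baire's theorem follows Lewy~\cite{lewy}. What makes these tools available here, although the Hamiltonians along the path are arbitrary, is that a generic non-integrable structure supplies its own first integrals through its differential invariants.

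\section{Preliminaries}

\subsection{$K$-contact structures}
Let $M$ be a closed connected manifold. We treat two cases together.

In the \emph{contact case}, $\dim M=2n+1$ and $\eta$ is a contact form admitting a $K$-contact structure. We write $\xi$ for the Reeb field, $\omega=d\eta$, and $\G$ for the strict contactomorphism group. Since $\xi$ is a Killing field, the closure of its flow is a torus $T$ of dimension at most $n+1$. We call $M$ \emph{quasi-regular} if $T$ is a circle, and \emph{regular} if this circle acts freely.

In the \emph{symplectic case}, $(M,\omega)$ is symplectic of dimension $2n$ and $\G$ is its Hamiltonian group. We then put $\xi=0$ and $T=\{1\}$.

In both cases $\nu=TM/\R\xi$ is a symplectic vector bundle of rank $2n$. Functions, and tensors on $\nu$, are \emph{basic} if they are $T$-invariant. Let $\K$ be the space of basic $\omega$-compatible complex structures $J$ on $\nu$. With the $C^\infty$-topology it is a Baire space. A $K$-contact structure is determined by its transverse part, so in the contact case $\K$ is the space $\K_\eta$ of~\cite{lu}, and its integrable elements are the Sasakian structures.

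A complex basic function $F$ has a Hamiltonian field $X_F\in\Gamma(\nu\otimes\C)$, given by $\omega(X_F,\cdot)=-dF$. Lie derivatives of basic tensors along basic sections of $\nu$ do not depend on the lift to $TM$, and all brackets are taken modulo $\xi$. For real $f$, a suitable lift of $X_f$ generates a subgroup of $\G$.

\subsection{The Complexified Action}
For a basic function $F=f+ih$ put
\[
P_J(F)=\Lie_{X_f}J+J\Lie_{X_h}J\in T_J\K .
\]
The images of the operators $P_J$ form the distribution spanned by the complexified Lie algebra of $\G$.

\begin{defn}
A smooth path $J_t$ in $\K$ is \emph{admissible} if
\begin{equation}\label{admissible}
\p_tJ_t=P_{J_t}(F_t)
\end{equation}
for some smooth family $F_t$ of complex basic functions.
\end{defn}

We encode $J$ by its $(-i)$-eigenbundle $L=L_J\subset\nu\otimes\C$, a positive Lagrangian subbundle. A variation $A$ of $J$ moves $v\in L$ by $\frac i2Av$ modulo $L$. Moreover $(\Lie_XJ)v=-2i[X,v]^{1,0}$ for real $X$. Hence \eqref{admissible} is equivalent to
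\begin{equation}\label{transport}
[\p_t-X_{F_t},L]\subset L .
\end{equation}

\subsection{Hermitian curvature}
Let $s_J$ be the transverse Hermitian scalar curvature of $(\omega,J)$. It is a basic function, given by a second-order expression in $(\omega,J)$ that is affine in the second derivatives. For a real basic function $\psi$ write $D_J\psi=P_J(i\psi)$. The moment map theorem (\cite{don} and \cite[Section~4]{lu}) states that the derivative of $J\mapsto s_J$ is
\begin{equation}\label{moment}
ds_J=-\kappa D_J^*,
\end{equation}
where $D_J^*$ is the $L^2$-adjoint and $\kappa\neq0$ depends only on conventions. With ours $\kappa>0$. Indeed, for $\omega=d\mu\wedge d\theta$ and $g=H^{-1}d\mu^2+Hd\theta^2$ we have $s=-H''$, and $D_J\psi(\mu)$ changes $H$ by $H^2\psi''$.

The symbol of $P_J$ at a transverse covector $\zeta\ne0$ is a nonzero multiple of $\zeta^{0,1}\otimes\zeta^{0,1}$. It is therefore injective, and the symbol of $D_J^*D_J$ is a positive multiple of $|\zeta|^4$. By \eqref{moment}, $J$ is \emph{extremal}, that is, critical for $\int_M s_J^2$, exactly when $D_Js_J=0$. Up to a rescaling of time, the downward gradient flow of this functional is the \emph{Hermitian Calabi flow}
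\begin{equation}\label{flow}
\p_tJ=D_Js_J=J\Lie_{X_{s_J}}J .
\end{equation}
Its solutions are admissible paths.

\section{Complexifications of $K$-contact structures}\label{sec-orbits}

The aim of this section is to decide, in Theorem~\ref{criterion}, which structures lie on a complexified orbit. As there is no complexified group, we first say what this means.

\begin{defn}\label{def-orbit}
A structure $J\in\K$ \emph{has a complexified orbit} if the following holds for all real basic functions $h_1,\dots,h_k$. There are structures $J_y\in\K$ and complex basic functions $F_{a,y}$, depending smoothly on $y$ near $0\in\R^k$, such that
\[
J_0=J,\qquad X_{F_{a,0}}=iX_{h_a},\qquad \p_aJ_y=P_{J_y}(F_{a,y}),
\]
and such that the vector fields $\p_a-X_{F_a}$ commute. Here $\p_a=\p/\p y^a$.
\end{defn}

The last condition is the Maurer--Cartan equation, which would hold for any map from $\R^k$ to a group acting on $\K$. It is automatic near $y=0$ if $\ker P_J$ consists of the constants. Indeed, by \eqref{transport} each commutator is the Hamiltonian field of an element of $\ker P_{J_y}$, and the dimension of this kernel is upper semi-continuous. For such $J$ the definition asks only for integral manifolds of the distribution with prescribed tangent vectors.

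\subsection{Real Slices}
Let $N$ be a manifold with a $T$-action on which the local leaf spaces of $\xi$ are complex manifolds of dimension $2n$, with holomorphic transition maps and holomorphic $T$-action. In the contact case we require that $\xi$ has no zeros. In the symplectic case $N$ is simply a complex manifold. We write $I$ for the complex structure of $\nu_N=TN/\R\xi$, and identify $(\nu_N,I)$ with the transverse holomorphic tangent bundle.

An equivariant embedding $\iota\colon M\to N$ is \emph{totally real} if the complex-linear extension $d\iota\colon\nu\otimes\C\to\iota^*\nu_N$ is an isomorphism. Subbundles of $\nu_N$ then pull back to subbundles of $\nu\otimes\C$.

\begin{defn}
A \emph{complexification} of $J\in\K$ consists of such a manifold $N$, a totally real embedding $M\subset N$, a basic holomorphic symplectic form $\Omega$, and a basic holomorphic Lagrangian subbundle $\widehat L\subset\nu_N$, such that $\Omega$ and $\widehat L$ pull back to $\omega$ and $L_J$.
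\end{defn}

\begin{prop}\label{examples}
Real-analytic structures and integrable structures have complexifications.
\end{prop}
\begin{proof}
Suppose that $M$, $\eta$ (or $\omega$) and $J$ are real-analytic. Then $T$ acts analytically, since it acts by isometries of an analytic metric. On a small $T$-invariant complexification $M^\C$ of the manifold $M$~\cite{wb}, the objects $\xi$, $\omega$ and $L_J+\C\xi$ extend holomorphically. In the symplectic case take $N=M^\C$. In the contact case take for $N$ an invariant real hypersurface through $M$ that is transverse to $I\xi$. Its local leaf spaces are those of the holomorphic extension of $\xi$, and the extensions of $\omega$ and $L_J$ descend to them.

If $J$ is integrable, let $N$ be the bundle of transverse $(1,0)$-forms, with $M$ as zero section. Locally $\omega=i\p\bar\p\varphi$ in transverse holomorphic coordinates $z_j$. Give the point $\sum\alpha_jdz_j$ of $N$ the coordinates $z_j$ and $p_j=\alpha_j+\p\varphi/\p z_j$. Another choice of $\varphi$ changes $\sum p_jdz_j$ by a closed holomorphic form. So the complex structure, the form $\Omega=-i\sum dp_j\wedge dz_j$ and the bundle $\widehat L=\bigcap\ker dz_j$ are globally defined. They pull back to $\omega$ and $L_J$, and $M$ is totally real because $\omega$ is non-degenerate.
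\end{proof}

\begin{lem}\label{variation}
Let $\iota_y\colon M\to N$ be a smooth family of totally real embeddings, and define $Y_a\in\Gamma(\nu\otimes\C)$ by $\p_a\iota=d\iota(Y_a)$. Then the vector fields $\p_a-Y_a$ commute, and they preserve $\iota^*\Omega$ and $\iota^*\widehat L$.
\end{lem}
\begin{proof}
Let $Z_j$ be transverse holomorphic coordinates on $N$. The functions $Z_j\circ\iota$ are annihilated by each $\p_a-Y_a$, and their differentials along $M$ form a coframe of $\nu\otimes\C$. The commutators are sections of $\nu\otimes\C$ that annihilate this coframe, so they vanish. The coframe is preserved by $\p_a-Y_a$. So are the coefficients of $\iota^*\Omega$ and $\iota^*\widehat L$ with respect to it, since they are holomorphic functions of the $Z_j\circ\iota$.
\end{proof}

Fix a complexification of $J$. The form $\im\Omega$ is transversely symplectic, and along $M$ the subbundles $\nu$ and $I\nu$ are complementary and Lagrangian for it. By Weinstein's theorem we may shrink $N$ and identify it equivariantly with a neighbourhood of the zero section in $\nu^*\subset T^*M$, so that
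\begin{equation}\label{weinstein}
\im\Omega=-d\vartheta
\end{equation}
for the tautological form $\vartheta$. The usual proof applies in the contact case. The radial homotopy operator preserves basic forms, and Moser's vector field, which is determined modulo $\xi$, has an invariant lift. The construction respects any compact symmetry group and depends smoothly on parameters.

A $C^2$-small real basic function $h$ defines a totally real embedding $\iota_h=dh$ with $\iota_h^*\im\Omega=0$. Thus $\omega_h=\iota_h^*\Omega$ is a real transverse symplectic form. The bundle $\iota_h^*\widehat L$ is Lagrangian for $\omega_h$, and it is positive because positivity is an open condition. It defines an $\omega_h$-compatible structure $J_h$. The value of $(\omega_h,J_h)$ at a point is a smooth function of the $2$-jet of $h$ there.

\begin{lem}\label{slices}
Let $h_t$ be a path of small basic functions and write $\p_t\iota_{h_t}=d\iota_{h_t}(Y_t)$. Let $\phi_t$ be the flow of an invariant lift of $-\re Y_t$. Then
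\[
\phi_t^*\omega_{h_t}=\omega_{h_0},\qquad
\p_t(\iota_{h_t}\circ\phi_t)=d(\iota_{h_t}\circ\phi_t)\bigl(iX_{\dot h_t\circ\phi_t}\bigr).
\]
The path $\phi_t^*J_{h_t}$ satisfies \eqref{admissible} with $F_t=i\dot h_t\circ\phi_t$. Here Hamiltonian fields are taken with respect to $\omega_{h_0}$.
\end{lem}
\begin{proof}
The pull-back of $\Omega(\p_t\iota,\cdot)$ is $\omega_{h_t}(Y_t,\cdot)$. By \eqref{weinstein} its imaginary part is $-d\dot h_t$. So $\im Y_t$ is the $\omega_{h_t}$-Hamiltonian field of $\dot h_t$. Composing with $\phi_t$ removes the real part of the velocity. Lemma~\ref{variation} now shows that $\phi_t^*\omega_{h_t}$ is constant and that \eqref{transport} holds.
\end{proof}

Thus the pairs $(\omega_h,J_h)$ describe the complexified orbit near $J$, modulo the real group. For integrable $J$, the projection $N\to M$ of Proposition~\ref{examples} identifies each $J_h$ with $J$, and we recover the usual deformations by K\"ahler potentials.

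\subsection{Existence of Complexified Orbits}

\begin{thm}\label{criterion}
Every $J\in\K$ that has a complexification has a complexified orbit. If $M$ is symplectic or regular $K$-contact, the converse holds as well.
\end{thm}
\begin{proof}
Suppose that $J$ has a complexification, and put $h_y=\sum y^ah_a$. Apply Lemma~\ref{slices} to the path $t\mapsto h_{ty}$ and let $\jmath_y=\iota_{h_y}\circ\phi_1$. Then $\jmath_y^*\Omega=\omega$, so $\jmath_y^*\widehat L$ defines a structure $J_y\in\K$. Let $Y_a$ be the velocities of the family $\jmath_y$. By Lemma~\ref{variation} the fields $\p_a-Y_a$ commute and preserve $\omega$ and $L_{J_y}$. By Lemma~\ref{slices} the radial velocity $\sum y^aY_a$ is Hamiltonian, and $Y_a=iX_{h_a}$ at $y=0$.

It remains to see that each $Y_a$ is Hamiltonian. The forms $\gamma_a=\omega(Y_a,\cdot)$ are closed. Since $\p_aY_b-\p_bY_a=[Y_a,Y_b]$ is Hamiltonian, $\sum[\gamma_a]\,dy^a$ is a closed $1$-form on a ball in $\R^k$ with values in $H^1(M,\C)$. Its contraction with the radial vector field vanishes, so it is zero. Hence $\gamma_a=-dF_a$, and $F_a$ is basic because $\gamma_a(\xi)=0$.

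For the converse it suffices to treat the symplectic case. In the regular case we complexify $M/T$ and extend the circle bundle over a tubular neighbourhood. Choose $h_1,\dots,h_k$ whose Hamiltonian fields span every tangent space of $M$, and take the family of Definition~\ref{def-orbit}. Near $M\times\{0\}$ in $M\times\R^k$, the fields $\p_a-X_{F_a}$ span an involutive complex subbundle $\mathcal V$ of corank $2n$. At $y=0$ they equal $\p_a-iX_{h_a}$, so $\mathcal V+\overline{\mathcal V}$ is the whole complexified tangent bundle. By the complex Frobenius theorem~\cite{nir} there are local coordinates $Z_1,\dots,Z_{2n}\in\C$ and $u_1,\dots,u_{k-2n}\in\R$ in which $\mathcal V$ is spanned by the $\p/\p\bar Z_j$ and the $\p/\p u_l$. The functions annihilated by $\mathcal V$ are the holomorphic functions of $Z$.

The real vectors in $\mathcal V$ at $(x,0)$ are the $y\in\R^k$ with $X_{h_y}(x)=0$. Let $V_x\subset\R^k$ be the orthogonal complement of this subspace, and put
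\[
N=\{(x,y): y\in V_x,\ |y|<\varepsilon\}.
\]
For small $\varepsilon$ this $4n$-manifold is transverse to the $u$-directions, so the functions $Z$ are holomorphic charts on it. As $\mathcal V$ is complementary to $TM\otimes\C$, the differentials of the $Z_j$ along $M$ form a coframe. In particular $M\subset N$ is totally real. The fields $\p_a-X_{F_a}$ preserve this coframe, and they preserve $\omega$ and $L_{J_y}$. The coefficients of $\omega$ and $L_{J_y}$ in the coframe are therefore holomorphic functions of $Z$. They define a holomorphic $2$-form $\Omega$ and a holomorphic subbundle $\widehat L$, independently of the chart. Near $M$ the form $\Omega$ is symplectic and $\widehat L$ is Lagrangian, because this is true after pull-back to $M$.
\end{proof}

\begin{cor}\label{explicit}
Let $M$ be symplectic or regular $K$-contact. A non-integrable $J$ that is integrable on some nonempty open set has no complexified orbit.
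\end{cor}
\begin{proof}
On a complexification, the Lie bracket defines a holomorphic tensor $\Lambda^2\widehat L\to\nu_N/\widehat L$ whose pull-back is a multiple of the Nijenhuis tensor. If it vanishes on an open part of $M$, it vanishes on a connected neighbourhood of $M$.
\end{proof}

\section{Generic $K$-contact structures}\label{sec-generic}

Put $r=\dim T-1$ in the contact case, $r=0$ in the symplectic case, and $m=n-r$. Throughout this section we assume
\begin{equation}\label{hyp}
n\ge2,\qquad m\ge1 .
\end{equation}
This excludes only transverse dimension $2$, where every $J$ is integrable, and Reeb flows with $\dim T=n+1$, where all basic functions Poisson commute. The goal is Theorem~\ref{generic}.

\subsection{Differential Invariants}
The torus $T$ acts freely on an open dense set $M^0$. Complete $\xi$ to a basis of the Lie algebra of $T$, and let $\mu_1,\dots,\mu_r$ be the Hamiltonians of the added elements. By the Carath\'eodory--Jacobi--Lie theorem~\cite{lm}, each point of $M^0$ has transverse coordinates $(\theta,\mu,x)\in\R^r\times\R^r\times\R^{2m}$ with
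\[
\omega=\sum_{i=1}^r d\mu_i\wedge d\theta_i+\sum_{j=1}^m dx_j\wedge dx_{m+j}.
\]
Then $p=(\mu,x)\in\R^q$, $q=r+2m$, is a chart of $M^0/T$. We fix a countable atlas of such charts. A basic function $F$ depends only on $p$. Its Hamiltonian field has no $\mu$-component, and we write $X_F^x$ for the $x$-component.

In a chart, $J$ is a map $p\mapsto L(p)$ to the Lagrangian Grassmannian $\Lambda$ of $\C^{2n}$. The positive Lagrangians form an open subset of one affine chart $E\subset\Lambda$, the space of complex symmetric $n\times n$ matrices. So for any small compactly supported $E$-valued function $\delta(p)$, the map $L+\delta$ defines another element of $\K$.

Let $\mathcal J^k$ be the smooth irreducible variety of $k$-jets at $0$ of holomorphic maps $\C^q\to\Lambda$. Taylor expansion at $p$ gives a point $j^k_pL\in\mathcal J^k$. Consider the $(k+1)$-jets of biholomorphisms of $\C^{2n}$ that fix $0$ and preserve $\omega$, the $\mu_i$ and the $\p/\p\theta_i$. They form a linear algebraic group, and we let $G_k$ be its identity component. It acts on $\mathcal J^k$, viewed as the jets of $\theta$-independent Lagrangian distributions. Its Lie algebra consists of the fields $X_F$, where $F(p)$ is a complex polynomial of degree at most $k+2$ without linear terms.

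\begin{lem}\label{invariants}
For some $k$ there are $G_k$-invariant rational functions $I_0,\dots,I_{2m}$ on $\mathcal J^k$ with the following property. Put $Z_j(p)=I_j(j^k_pL)$. If $j^{k+1}_pL$ lies in a certain nonempty Zariski-open set, then
\begin{enumerate}
\item the $I_j$ are defined at $j^k_pL$, and their differentials are linearly independent on the fibre of $\mathcal J^k\to\mathcal J^{k-1}$;
\item the matrix $(\p Z_j/\p x_i)_{1\le i,j\le 2m}$ is invertible at $p$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $c_k$ be the codimension of a generic $G_k$-orbit in $\mathcal J^k$. Then
\[
c_k\ge\frac{n(n+1)}2\binom{k+q}{q}-\binom{k+2+q}{q}.
\]
By \eqref{hyp} we have $n(n+1)/2\ge3$ and $q\ge2$, so $c_k$ grows at least quadratically. Choose $k\geq1$ with $c_k-c_{k-1}\ge2m+1$.

By Rosenlicht's theorem~\cite{ros}, the field of rational invariants has transcendence degree $c_k$. At a generic point their differentials therefore span the conormal space of the orbit. The projection to $\mathcal J^{k-1}$ maps the tangent space of a $G_k$-orbit onto that of a $G_{k-1}$-orbit. Hence the restrictions of these differentials to the fibre span a space of dimension $c_k-c_{k-1}$. This gives $I_0,\dots,I_{2m}$ satisfying~(1) generically.

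Both conditions are Zariski-open, so it remains to satisfy (2) over one $k$-jet where (1) holds. Let $0\ne v\in\C^{2m}$. The derivatives $\p_vZ_j$ are affine functions of the term $u\in S^{k+1}(\C^q)^*\otimes E$ of order $k+1$. Their linear parts are obtained by applying $dI_j$ to the contraction of $u$ with $v$. Contraction with $v$ is surjective, so by (1) the equations $\p_vZ_1=\dots=\p_vZ_{2m}=0$ define an affine subspace of codimension $2m$. As $[v]$ ranges over $\mathbb{CP}^{2m-1}$, these subspaces cannot cover all $u$.
\end{proof}

We fix these invariants, and call $p$ a \emph{good point} of $J$ if (1) and (2) hold there. The good points form an open set. Since a Zariski-open set is dense, the structures with a good point in a given ball form an open dense subset of $\K$. Hence the good points are dense in every chart for a residual set of $J$.

\begin{lem}\label{first-integrals}
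Along a path \eqref{admissible} we have $\p_tZ_j=X_F^xZ_j$ wherever $Z_j$ is defined. If $X^x_{F_t}(p)=0$ for all $t$ in an interval, then $j_p^kL_t$ stays in one $G_k$-orbit during that interval.
\end{lem}
\begin{proof}
By \eqref{transport}, $\p_tL=\Lie_{X_F}L$, and the right side is complex linear in $X_F$. Write $X_F$ as the sum of the constant field $X_F(p)$ and a field vanishing at $p$. The jet of the second field lies in the Lie algebra of $G_k$, and its contribution to $\p_tj^k_pL$ is the corresponding infinitesimal action. The constant field contributes the derivative of $p\mapsto j^k_pL$ along $X_F^x(p)$, because $L$ does not depend on $\theta$. Both claims follow, since the $I_j$ are holomorphic and invariant.
\end{proof}

\subsection{Test Integrals}
Write $Z'=(Z_1,\dots,Z_{2m})$ and $dZ'=dZ_1\wedge\dots\wedge dZ_{2m}$. At good points define functions $b_j$ by $d_xZ_0=\sum_{j=1}^{2m}b_j\,d_xZ_j$. A variation $\delta$ of $L$ changes $Z_j$ by $\dot Z_j=dI_j(j^k\delta)$. Put
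\[
R\delta=\dot Z_0-\sum_{j=1}^{2m}b_j\dot Z_j .
\]
This is a complex-linear differential operator of order $k$. Its symbol is
\[
\sigma(p,\zeta)a=\Bigl(dI_0-\sum b_j\,dI_j\Bigr)(\zeta^k\otimes a),\qquad \zeta\in(\R^q)^*,\ a\in E .
\]
The tensors $\zeta^k\otimes a$ span the tangent space of the fibre. By Lemma~\ref{invariants}(1), $\sigma(p,\cdot)$ is therefore a nonzero polynomial at every good point.

A \emph{test datum} $\mathbf d$ consists of a chart of our atlas, a point $\mu_0\in\Q^r$, a closed ball $B\subset\R^{2m}$ with rational centre and radius, and a polynomial $\psi$ on $\C^{2m}$ with coefficients in $\Q(i)$. There are countably many. Let $\mathcal U_{\mathbf d}$ be the set of $J\in\K$ with the following properties.
\begin{enumerate}
\item[(a)] The set $\{\mu_0\}\times B$ lies in the chart and consists of good points.
\item[(b)] On this set $\re\psi(Z')$ attains its maximum $\beta(J)$ at a single point $x_0$, which is interior and non-degenerate.
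\item[(c)] There is a covector $\zeta$ with $x$-component $d_x\im\psi(Z')|_{x_0}$ such that $\sigma((\mu_0,x_0),\zeta)\ne0$.
\end{enumerate}
This set is open. For $J\in\mathcal U_{\mathbf d}$ and $\lambda\ge0$ define
\[
\mathcal I_\lambda(J)=\int_{\{\mu_0\}\times B}\Theta_\lambda,\qquad \Theta_\lambda=e^{\lambda\psi(Z')}Z_0\,dZ' .
\]

\begin{prop}\label{nowhere-dense}
For each $\mathbf d$ and each integer $l\ge1$, the set
\[
\mathcal S_{\mathbf d,l}=\bigl\{J\in\mathcal U_{\mathbf d}:\ |\mathcal I_\lambda(J)|\le l\,e^{\lambda(\beta(J)-1/l)}\ \text{ for all }\lambda\ge0\bigr\}
\]
is nowhere dense in $\K$.
\end{prop}
\begin{proof}
The set is closed in $\mathcal U_{\mathbf d}$, so it suffices to show that it has no interior point. Suppose that $J$ is one, and put $\beta=\beta(J)$. Consider variations $\delta$ supported in a fixed small neighbourhood of $(\mu_0,x_0)$. There are $\ell$ and $\rho>0$ such that $\|\delta\|_{C^\ell}\le\rho$ implies
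\[
L+\delta\in\mathcal S_{\mathbf d,l},\qquad \beta(L+\delta)\le\beta+\frac1{2l}.
\]
For such $\delta$, the function $\epsilon\mapsto\mathcal I_\lambda(L+\epsilon\delta)$ is holomorphic on the unit disc and bounded by $le^{\lambda(\beta-1/2l)}$.

Regard $\Theta_\lambda$ as a form on $\C^{2m+1}$, with $d\Theta_\lambda=e^{\lambda\psi}dZ_0\wedge dZ'$. Cartan's formula shows that the derivative at $\epsilon=0$ is $\int e^{\lambda\psi(Z')}(R\delta)\,dZ'$. Cauchy's estimate and linearity then give, for all $\delta$ with the given support,
\begin{equation}\label{cauchy}
\Bigl|\int_{\{\mu_0\}\times B}e^{\lambda\psi(Z')}(R\delta)\,dZ'\Bigr|\le \frac l\rho\,\|\delta\|_{C^\ell}\,e^{\lambda(\beta-1/2l)} .
\end{equation}

Take $\zeta=(\zeta^\mu,\zeta^x)$ as in (c), an element $a\in E$ with $\sigma((\mu_0,x_0),\zeta)a\ne0$, and a cut-off function $\chi$ equal to $1$ near $(\mu_0,x_0)$. Put
\[
\delta=\chi\,a\,e^{-i\lambda\varphi},\qquad \varphi(\mu,x)=\im\psi(Z'(\mu_0,x))+\zeta^\mu\cdot(\mu-\mu_0).
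\]
On $\{\mu_0\}\times B$ we have
\[
e^{\lambda\psi(Z')}R\delta=(-i\lambda)^ke^{\lambda\re\psi(Z')}\bigl(\chi\,\sigma(p,d\varphi)a+O(\lambda^{-1})\bigr).
\]
By (b) and Laplace's method, the left side of \eqref{cauchy} is asymptotic to a positive multiple of $\lambda^{k-m}e^{\lambda\beta}$. The right side is $O(\lambda^\ell e^{\lambda(\beta-1/2l)})$, a contradiction.
\end{proof}

\subsection{The Orbit of a Generic Structure}

\begin{thm}\label{generic}
Assume \eqref{hyp}. There is a residual set $\mathcal R\subset\K$ with the following property. If $J_t$, $0\le t<\varepsilon$, satisfies $\p_tJ_t=P_{J_t}(f_t+ih_t)$ and $J_0\in\mathcal R$, then each $h_t$ Poisson commutes with all basic functions.

In particular, if $M$ is symplectic or quasi-regular, then each $h_t$ is constant, and every admissible path starting at $J_0$ stays in the real orbit $\G\cdot J_0$.
\end{thm}
\begin{proof}
Let $\mathcal R$ be the set of structures whose good points are dense in every chart and which lie in no $\mathcal S_{\mathbf d,l}$. It is residual by Proposition~\ref{nowhere-dense}. Pulling the path back by the flow of $-X_{f_t}$ changes neither $J_0$ nor the assertion, so we may assume $f_t=0$. We must show that the real vector field $Y=X^x_{h_t}$ vanishes in every chart. Suppose that it does not. We shall find $\mathbf d$ and $l$ with $J_0\in\mathcal S_{\mathbf d,l}$.

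\smallskip
\emph{Step 1: a first point of motion.} Let $\Sigma$ be the closure of the set of $(p,t)$ with $Y(p,t)\ne0$. By density there is $(p_*,t_*)\in\Sigma$ such that $p_*$ is a good point of $J_0$. Choose a closed ball $B_*$ of good points with centre $p_*$ and radius $\rho_*$, and a constant $A$ with $A\rho_*^2>t_*$. Let $(p_1,t_1)$ minimize $t+A|p-p_*|^2$ on $\Sigma\cap(B_*\times[0,t_*])$. Then $p_1=(\mu_1,x_1)$ is interior to $B_*$, and $Y$ vanishes near $(p_1,t)$ for every $t<t_1$. (In this proof subscripts on $\mu$ and $x$ label points.)

By Lemma~\ref{first-integrals}, the jets $j^k_{p_1}L_t$ with $0\le t\le t_1$ lie in one $G_k$-orbit. The domain of definition of an invariant rational function is invariant. So the functions $Z_j(p,t)$ are defined near $\{p_1\}\times[0,t_1]$, and there
\begin{equation}\label{CR}
\p_tZ_j=iYZ_j .
\end{equation}
For small $\rho$ let $Q$ be the set where $|\mu-\mu_1|\le\rho$, $|x-x_1|\le\rho$ and $0\le t\le t_1+\rho^2$. If $t_1>0$, then $Y$ vanishes to infinite order along $\{p_1\}\times[0,t_1]$. Whether $t_1$ is positive or zero, \eqref{CR} therefore gives
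\begin{equation}\label{close}
|Z(p,t)-Z(p,0)|+|\p_xZ(p,t)-\p_xZ(p,0)|=O(\rho^2)\quad\text{on }Q .
\end{equation}
Since $p_1$ is good, there is an invertible matrix $C$ over $\Q(i)$ such that $W=CZ'$ satisfies
\begin{equation}\label{near-id}
\|\p_xW-\mathrm{id}\|\le\tfrac1{10}\quad\text{on }Q
\end{equation}
for all small $\rho$. Hence, for each $\mu$, the set $S_\mu=\{W(\mu,x,0):|x-x_1|\le\rho\}$ is an embedded totally real submanifold of $\C^{2m}$ of real dimension $2m$.

\smallskip
\emph{Step 2: the motion leaves $S_\mu$.} We claim that there is $(\mu_2,x_2,t_2)\in Q$ with $\mu_2$ rational, $|x_2-x_1|\le\rho^2$ and
\[
w:=W(\mu_2,x_2,t_2)\notin S_{\mu_2}.
\]
As $(p_1,t_1)\in\Sigma$, there are interior points of $Q$ arbitrarily close to it at which $Y\ne0$ and $\mu=\mu_2$ is rational. Suppose that $W(\mu_2,\cdot,\cdot)$ maps a neighbourhood of such a point into $S_{\mu_2}$. By \eqref{close} and \eqref{near-id} the image avoids the boundary of $S_{\mu_2}$. So both $YW$ and $\p_tW=iYW$ are tangent to $S_{\mu_2}$. Since $S_{\mu_2}$ is totally real, $YW=0$, and then $Y=0$ by \eqref{near-id}. This contradiction proves the claim. From now on we fix $\mu=\mu_2$ and omit it.

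\smallskip
\emph{Step 3: a weight that is largest at time zero.} Choose a rational closed ball $B$ lying between the balls of radii $\rho/2$ and $\rho$ about $x_1$, and put
\[
\psi_w(Z')=-\sum_{j=1}^{2m}(W_j-w_j)^2,\qquad \re\psi_w=|\im(W-w)|^2-|\re(W-w)|^2 .
\]
We examine $\re\psi_w$ on the boundary of $B\times[0,t_2]$. On $B\times\{t_2\}$ and on $\p B\times[0,t_2]$, the estimates \eqref{close} and \eqref{near-id} show that $W-w$ differs from the real vector $x-x_2$ by at most $\frac14|x-x_2|$, provided $\rho$ is small. So $\re\psi_w\le0$ on these two faces.

Now consider $B\times\{0\}$. The map $\re W(\cdot,0)$ is a $\frac1{10}$-Lipschitz perturbation of the identity, and $|W(x_2,0)-w|=O(\rho^2)$. Hence there is $x_3\in B$ with $\re W(x_3,0)=\re w$. As $w\notin S_{\mu_2}$, we have $\re\psi_w>0$ at $(x_3,0)$. The Hessian of $\re\psi_w$ on this face is $-2\re(\p_xW^{\top}\p_xW)+O(\rho)$, which is negative definite. So $\re\psi_w$ has a unique maximum $\beta_0>0$ on $B\times\{0\}$, and it is interior and non-degenerate.

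If we replace $w$ by a nearby point $w'$, the maximum $\beta$ on $B\times\{0\}$ remains unique, interior and non-degenerate, and
\begin{equation}\label{gap}
\beta\ge\tfrac23\beta_0,\qquad \re\psi_{w'}\le\tfrac13\beta_0\quad\text{on the other two faces}.
\end{equation}
A point $x$ is the maximum point, with $d_x\im\psi_{w'}=\zeta^x$ there, exactly when
\[
w'=W(x,0)+\tfrac i2\bigl(\p_xW(x,0)^{\top}\bigr)^{-1}\zeta^x .
\]
So the pairs $(x,\zeta^x)$ obtained from nearby points $w'$ fill an open set. Since $\sigma(p,\cdot)$ is a nonzero polynomial, we can choose $w'$ so that (c) holds. This is an open condition, so we may also take $w'$ with coordinates in $\Q(i)$. We obtain a test datum $\mathbf d=(\mu_2,B,\psi_{w'})$ in our chart with $J_0\in\mathcal U_{\mathbf d}$.

\smallskip
\emph{Step 4: Stokes' theorem.} On the $(2m+1)$-manifold $B\times[0,t_2]$, the forms $dZ_0,\dots,dZ_{2m}$ all annihilate $\p_t-iY$, by \eqref{CR}. They are thus linearly dependent, and $\Theta_\lambda$ is closed. Up to sign, $\mathcal I_\lambda(J_0)$ is therefore the integral of $\Theta_\lambda$ over the two faces other than $B\times\{0\}$. By \eqref{gap},
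\[
|\mathcal I_\lambda(J_0)|\le \mathrm{const}\cdot e^{\lambda\beta_0/3}\le\mathrm{const}\cdot e^{\lambda(\beta-\beta_0/3)}\qquad(\lambda\ge0).
\]
So $J_0\in\mathcal S_{\mathbf d,l}$ for large $l$, contrary to $J_0\in\mathcal R$.

\smallskip
Thus $X^x_{h_t}=0$ in every chart, which is the first assertion because $M^0$ is dense. If $r=0$, this says that $dh_t=0$. Then $\p_tJ_t=\Lie_{X_{f_t}}J_t$, so $J_t\in\G\cdot J_0$.
\end{proof}

\begin{cor}\label{no-flow}
Assume \eqref{hyp}. For a residual set of $J_0\in\K$, the Hermitian Calabi flow \eqref{flow} has no smooth solution starting at $J_0$ on any interval $[0,\varepsilon)$.
\end{cor}
\begin{proof}
By Theorem~\ref{generic} it suffices to show that $\p_xs_J\not\equiv0$ in a fixed chart for an open dense set of $J$. Openness is clear. For density, fix a point $p$ and let $u$ be one of the $x$-coordinates, shifted to vanish at $p$. By \eqref{moment} there is $a\in E$ on which the symbol of $ds_J$ at $du$ is nonzero. Adding $\epsilon\chi u^3a$ to $L$, with $\chi$ a cut-off function at $p$, changes $\p_us_J(p)$ by a nonzero multiple of $\epsilon$.
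\end{proof}

\begin{cor}\label{no-KN}
Let $M$ be symplectic or quasi-regular, with $n\ge2$. The structures that can be joined to an extremal structure by a piecewise smooth admissible path form a meagre subset of $\K$.
\end{cor}
\begin{proof}
The conclusion of Theorem~\ref{generic} is invariant under $\G$, so it extends to piecewise smooth paths. Hence $J\in\mathcal R$ can be joined to an extremal structure only if it is extremal itself. The extremal structures form a closed set without interior. Indeed, in the notation of the last proof, adding $\epsilon\chi u^4a$ to $L$ changes $D_Js_J$ at $p$ by $\epsilon$ times a nonzero tensor, since the symbol of $D_J$ is injective.
\end{proof}

\begin{rem}
On a regular $K$-contact $5$-manifold with $b_B^+=1$, every $K$-contact structure is semi-Sasakian. So this condition implies neither the existence of a complexified orbit nor the solvability of the flow.
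\end{rem}

\section{Deformations of Extremal $K$-contact Metrics in Complexified Orbits}\label{sec-deform}

We now drop \eqref{hyp} and work in the orbits constructed in Section~\ref{sec-orbits}. Given a complexification of $J$, let $S(h)$ be the transverse Hermitian scalar curvature of $(\omega_h,J_h)$. This is a quasilinear operator of order four on $C^2$-small basic functions. By Lemma~\ref{slices} and \eqref{moment}, its derivative at $h$ is
\begin{equation}\label{lin}
dS_h(\psi)=-\kappa D_{J_h}^*D_{J_h}\psi+(\re Y)S(h),
\end{equation}
where $Y$ is the velocity belonging to $\dot h=\psi$. It depends pointwise and linearly on $d\psi$. So $S$ is transversely elliptic.

In the contact case we reduce to ordinary elliptic operators as follows. The transverse jet of a basic function is determined by its symmetrized covariant derivatives along $\ker\eta$, taken with the transverse Levi-Civita connection of $J$. These derivatives make sense for any function, so $S$ extends to a $T$-invariant quasilinear operator on all small functions. Subtracting $\xi^4h$ makes it strongly elliptic on $M$ and does not change it on basic functions. The usual elliptic and parabolic theory in H\"older spaces (see~\cite{lun}) therefore applies to basic functions.

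\begin{thm}\label{short-time}
If $J\in\K$ has a complexification, in particular if it is real-analytic, then the Hermitian Calabi flow has a smooth solution starting at $J$ for a short time.
\end{thm}
\begin{proof}
By \eqref{lin}, the equation $\p_th=S(h)$ with $h_0=0$ is parabolic. It has a unique smooth solution for a short time, and this solution is basic by uniqueness. By Lemma~\ref{slices}, the path $J_t=\phi_t^*J_{h_t}$ satisfies \eqref{admissible} with $F_t=iS(h_t)\circ\phi_t=is_{J_t}$. This is \eqref{flow}.
\end{proof}

Let $G$ be a torus with $T\subset G\subset\G$, and let $\mathfrak g$ be the space of Hamiltonians of its Lie algebra, constants included. For a $G$-invariant structure $J_0$ consider the condition
\begin{equation}\label{maximal}
\text{every $G$-invariant real function in $\ker D_{J_0}$ lies in $\mathfrak g$.}
\end{equation}
In the contact case this holds whenever $G$ is a maximal torus of $\G$. Indeed, the Killing field of such a function generates, together with $G$, a torus in $\G$ (see~\cite[Section~5]{lu}).

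We call a family $J_\tau$ of $G$-invariant structures \emph{complexifiable} if it has $G$-invariant complexifications $(I_\tau,\Omega_\tau,\widehat L_\tau)$, defined on a fixed $N\supset M$ and smooth in $\tau$. By the proof of Proposition~\ref{examples}, this is the case for small $\tau$ if the family is real-analytic on $M\times\R$. It is also the case for smooth families of integrable structures.

\begin{thm}\label{deform}
Let $J_\tau$ be a complexifiable family of $G$-invariant structures. Suppose that $J_0$ is extremal and satisfies \eqref{maximal}.
\begin{enumerate}
\item For small $\tau$ there is a $G$-invariant extremal structure $\overline J_\tau$ that is joined to $J_\tau$ by an admissible path. It depends smoothly on $\tau$, and $\overline J_0=J_0$.
\item If $\mathfrak g$ consists of the constants, then for small $\tau$ the Hermitian Calabi flow has a solution that starts at $J_\tau$, exists for all time, and converges exponentially to a structure of constant Hermitian scalar curvature.
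\end{enumerate}
\end{thm}
\begin{proof}
Choose the identifications \eqref{weinstein} to be $G$-equivariant and smooth in $\tau$, and let $S_\tau$ be the corresponding operators. Let $u\in\mathfrak g$ be a Hamiltonian of an element $X$ of the Lie algebra of $G$. Since $N$ retracts onto $M$, the function $u$ has a unique extension $\tilde u_\tau$ to $N$ with $d\tilde u_\tau=-\re\Omega_\tau(X,\cdot)$. Its pull-back $\iota_h^*\tilde u_\tau$ is a Hamiltonian of $X$ for $\omega_h$. Consider
\[
\Psi(\tau,h,u)=S_\tau(h)-\iota_h^*\tilde u_\tau ,
\]
where $u\in\mathfrak g$ and $h$ is a small $G$-invariant function of class $C^{4,\alpha}$ that is $L^2$-orthogonal to $\mathfrak g$. This is a smooth map to the $G$-invariant functions of class $C^{0,\alpha}$. At a zero of $\Psi$ the scalar curvature generates a Killing field, so the metric is extremal.

By \eqref{maximal}, $s_0=s_{J_0}$ lies in $\mathfrak g$, so $\Psi(0,0,s_0)=0$. We compute the derivative in $(h,u)$ at this point. In the direction $\dot h=\psi$, the embedding $\iota_h$ moves with velocity $\re Y+IX_\psi$. The term $\re Y$ contributes $(\re Y)s_0$ to both summands of $\Psi$, and these contributions cancel. The term $IX_\psi$ does not change $\tilde s_0$, because
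\[
\re\Omega_0(X_{s_0},IX_\psi)=\re\bigl(i\,\omega(X_{s_0},X_\psi)\bigr)=0 .
\]
By \eqref{lin} the derivative is therefore
\[
(\psi,\dot u)\longmapsto-\kappa D_{J_0}^*D_{J_0}\psi-\dot u .
\]
The operator $D_{J_0}^*D_{J_0}$ is self-adjoint and transversely elliptic. By \eqref{maximal} its kernel on $G$-invariant functions is $\mathfrak g$. So the derivative is an isomorphism, and the implicit function theorem gives zeros $(\tau,h_\tau,u_\tau)$ with $h_0=0$. They are smooth on $M$ and in $\tau$ by elliptic regularity. Lemma~\ref{slices}, applied to the path $t\mapsto th_\tau$, now proves (1).

For (2), let $\Pi$ be the projection to functions of mean zero, so that $\Pi S_\tau(h_\tau)=0$. Adding a constant to $h$ does not change $\iota_h$. By the proof of Theorem~\ref{short-time} it thus suffices to solve
\[
\p_tv=\Pi S_\tau(h_\tau+v),\qquad v|_{t=0}=-h_\tau,
\]
with $v$ decaying exponentially. At $\tau=0$ the solution is $v=0$, and the linearized operator is $\p_t+\kappa D_{J_0}^*D_{J_0}$. On $G$-invariant functions of mean zero, $\kappa D_{J_0}^*D_{J_0}$ has a positive lowest eigenvalue. Take $\delta>0$ smaller than this eigenvalue, and work in parabolic H\"older spaces on $M\times[0,\infty)$ with weight $e^{\delta t}$. There the linearized operator, together with the initial value, is an isomorphism~\cite{lun}. The implicit function theorem gives $v$ for small $\tau$, and by the Schauder estimates all its derivatives decay exponentially. So do those of the vector field generating $\phi_t$. Hence $\phi_t$ converges smoothly, and the solution of \eqref{flow} converges to a pull-back of the structure belonging to $h_\tau$.
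\end{proof}

\begin{rem}
For families of Sasakian structures, part (1) is the familiar openness argument of~\cite{ls,bgs}. For non-integrable families it differs from the deformation theorem of~\cite[Section~6]{lu}. There the transverse almost-complex structure is kept fixed up to diffeomorphism, while here it moves in its complexified orbit. Some hypothesis such as complexifiability is unavoidable. In the situation of (2) with $n\ge2$, Corollaries~\ref{no-flow} and~\ref{no-KN} give smooth structures arbitrarily close to $J_0$ for which both conclusions fail.
\end{rem}

\end{document}
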